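# Quasilinear and Hessian Lane–Emden systems with measure data: all superlinear exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidaut-Véron, Nguyen and Véron found a capacitary condition that is necessary for the solvability of $-\Delta_pu=v^{q_1}+\mu$, $-\Delta_pv=u^{q_2}+\eta$, and of its Hessian analogue. They proved it sufficient when $q_1$ is below the Serrin exponent. We remove this restriction. Their condition is sufficient whenever $q_1<q_2$, and on the diagonal $q_1=q_2$ it must be replaced by a different one. We also characterize solvability for every superlinear cyclic system, with a different $p$-Laplace or $k$-Hessian operator allowed in each equation.

## 1. Results

All measures are nonnegative, and $t'=t/(t-1)$. The letter $L$ denotes one of the operators

- $Lu=-\Delta_pu$, $1<p<N$, with parameters $(\sigma,a)=(p,p-1)$;
- $Lu=F_k[-u]$, $1\le k<N/2$, with parameters $(\sigma,a)=(2k,k)$.

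We call $u$ *$L$-superharmonic* if $u$ is $p$-superharmonic, respectively if $-u$ is $k$-convex. Then $Lu$ is a Radon measure. The Wolff potentials of $L$ are
$$W^r\nu(x)=\int_0^r\Big(\frac{\nu(B(x,s))}{s^{N-\sigma}}\Big)^{1/a}\frac{ds}s,\qquad W=W^\infty .$$
For $\gamma s<N$, the Riesz capacity is
$$\operatorname{Cap}_{\gamma,s}(E)=\inf\{\|f\|_s^s: f\ge0,\ I_\gamma*f\ge1\text{ on }E\}.$$
For $\gamma s\ge N$ it is identically zero. A *solution* of a system below consists of nonnegative functions, superharmonic for the respective operators, that satisfy the equations as identities between Radon measures.

### 1.1. Previous results

Phuc and Verbitsky [PV] treated the scalar equation $Lu=u^q+\mu$ with $q>a$. The condition $\mu\le A\operatorname{Cap}_{\sigma,q/(q-a)}$ is necessary with a large structural constant $A$ and sufficient with a small one.

Now consider
$$Lu=v^{q_1}+\mu,\qquad Lv=u^{q_2}+\eta\quad\text{in }\mathbb R^N,\qquad q_1,q_2>0,\quad q_1q_2>a^2,\tag{1}$$
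and put $\omega=\eta+(W\mu)^{q_2}dx$. Bidaut-Véron, Nguyen and Véron [BNV, Theorems A and F] proved that solvability implies
$$\omega(E)\le A\operatorname{Cap}_{\frac{\sigma(q_1+a)}{q_1},\ \frac{q_1q_2}{q_1q_2-a^2}}(E)\quad\text{for all compact }E.\tag{2}$$
They proved the converse, for small $A$ and finite data, under the restriction
$$q_1<q_*:=\frac{Na}{N-\sigma}.$$
The same restriction appears in their results on bounded domains. The earlier semilinear existence theorem [BY, Theorem 4.6] also has a subcriticality assumption. Later work on such systems treats other questions, such as sub-natural growth [SO] and isolated singularities on the Serrin curve [MZ]. To my knowledge, no criterion for (1) was known that covers the quadrant $q_1,q_2\ge q_*$.

### 1.2. Two equations

Unless stated otherwise, the constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $N$, the operators and the exponents.

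**Theorem 1.** *Let $\mu,\eta$ be Radon measures on $\mathbb R^N$, not necessarily finite.*

**(a)** *If $q_1<q_2$ and (2) holds with $A=c$, then (1) has a solution with*
$$v\approx W\omega,\qquad u\approx W\mu+W\big((W\omega)^{q_1}\big)\quad\text{a.e.}$$

**(b)** *If $q_1=q_2=q$, the condition $\mu+\eta\le A\operatorname{Cap}_{\sigma,q/(q-a)}$ on compact sets is necessary with $A=C$ and sufficient with $A=c$. In the latter case there is a solution with*
$$u\approx W\mu+W((W\eta)^q),\qquad v\approx W\eta+W((W\mu)^q)\quad\text{a.e.}$$

**(c)** *If $q_1\ge q_2$ and the capacity in (2) is not identically zero, then for every $A>0$ there are compactly supported data that satisfy (2) and admit no solution.*

The two equations can be interchanged. So (a), (b) and the necessity of (2) settle all exponents with $q_1q_2>a^2$. The main new assertion is (a), and (c) shows that its range is optimal. Part (b) is close to the scalar theory.

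### 1.3. Cyclic systems

Let $m\ge2$ and take indices modulo $m$. Let $L_i$ be operators as above, with parameters $(\sigma_i,a_i)$ and potentials $W_i$. For $q_i>0$ and Radon measures $\mu_i$, consider
$$L_iu_i=u_{i-1}^{q_i}+\mu_i\quad\text{in }\mathbb R^N,\qquad i=1,\dots,m.\tag{3}$$
Put $\theta_i=q_i/a_{i-1}$ and assume $\Theta:=\prod_i\theta_i>1$. The equations
$$D_i=\theta_i(D_{i-1}-\sigma_{i-1})\tag{4}$$
have the unique periodic solution
$$D_i=\sigma_i+\frac{\sigma_{i+1}}{\theta_{i+1}}+\frac{\sigma_{i+2}}{\theta_{i+1}\theta_{i+2}}+\cdots>\sigma_i.$$
Set
$$D=\max_iD_i,\qquad d=N-D,\qquad J=\{j:D_j=D\}.$$

For $j\in J$, let $j^-$ be the preceding element of $J$ in cyclic order, with $j^-=j-m$ if $|J|=1$. The indices $j^-<i\le j$ form the *arc* of $j$. Put
$$t_j=\prod_{j^-<i\le j}\theta_i,\qquad t_-=\min_{j\in J}t_j,\qquad t_+=\max_{j\in J}t_j.$$
By (4), $D_j<t_jD_{j^-}$, so $t_j>1$. Along each arc define
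$$\omega_{j^-+1}=\mu_{j^-+1},\qquad \omega_i=\mu_i+(W_{i-1}\omega_{i-1})^{q_i}dx\quad(j^-+1<i\le j),\tag{5}$$
and put $\omega=\sum_{j\in J}\omega_j$.

For $t>1$, let $[\rho]_t\in[0,\infty]$ be the least $A$ such that $\rho(E)\le A\operatorname{Cap}_{D/t',t'}(E)$ for all compact $E$.

We also use a dual condition. Let $Q,P$ range over the half-open dyadic cubes, and let $\ell(Q)$ be the side length. Write $\hat f(Q)=\sum_{P\supset Q}f(P)$. The condition is
$$\sum_{j\in J}\sum_Qf_j(Q)\,\omega_j(Q)\le A\sum_{j\in J}\sum_Q\ell(Q)^d\,\frac{f_{j^-}(Q)^{t_j'}}{\hat f_j(Q)^{t_j'-1}}\tag{6}$$
for all finitely supported nonnegative functions $f_j$ of the cube. Here $0/0=0$, and $s/0=\infty$ for $s>0$.

**Theorem 2.**

**(a)** *If (3) has a solution, then $[\omega]_{t_+}\le C$. If $[\omega]_{t_-}\le c$, then (3) has a solution with $u_j\lesssim W_j\omega$ a.e. for $j\in J$.*

**(b)** *In all cases, condition (6) is necessary with $A=C$ and sufficient with $A=c$.*

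**(c)** *Suppose $m=2$, $D_1=D_2<N$ and $t_1\ne t_2$. Then there is no $t>1$ for which finiteness of $[\omega]_t$ is necessary and smallness of $[\omega]_t$ is sufficient.*

Thus a single capacity characterizes solvability whenever $t_-=t_+$. This holds whenever $\max_i D_i$ is attained only once. For $m=2$ it fails only if $\sigma_1\neq\sigma_2$ and $D_1=D_2$. Part (b) covers the remaining cases, and (c) shows why it has a different form.

**Theorem 3.** *Let $\Omega$ be a bounded domain, let $L_i=-\Delta_{p_i}$, and let the $\mu_i$ be finite measures on $\Omega$. Use $\chi_\Omega dx$ in (5), and use Bessel capacities in the definition of $[\cdot]_t$.*

*If $[\omega]_{t_-}\le c(\Omega)$, then system (3) in $\Omega$, with zero boundary values, has a nonnegative renormalized solution. Conversely, if such a solution exists and the data are supported in a compact set $Z\subset\Omega$, then $[\omega]_{t_+}\le C(\Omega,Z)$.*

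The restriction in [BNV] comes from a pointwise upper bound for $W((W\nu)^q)$. For $q\ge q_*$ this function is identically infinite when $\nu$ is a Dirac mass. We instead estimate a whole arc of the cycle at once, in a summed form. The resulting inequality, Lemma 3, needs no subcriticality if the arc starts and ends at a maximum of $D_i$.

The use of dyadic models follows [HW] and [PV]. Condition (6) is a discrete relative of the duality criterion of Baras and Pierre [BP].

## 2. Quoted facts

**(F1)** ([KM2], [La], [PV].) If $u\ge0$ is $L$-superharmonic in $B(x,24r)$, then $u(x)\gtrsim W^r(Lu)(x)$. If $u$ is $L$-superharmonic in $\mathbb R^N$ and $\inf u=0$, then $u\approx W(Lu)$.

**(F2)** Let $B$ be a ball and $0\le f\in L^\infty(B)$. The problem $Lu=f$ in $B$, $u=0$ on $\partial B$, has a continuous $L$-superharmonic solution $Gf\geq 0$. It is nondecreasing in $f$, and $Gf\lesssim W(\chi_Bf)$ with a constant independent of $B$. For $L=-\Delta_p$ the same holds in any bounded domain, with $Gf\in W_0^{1,p}$. See [TW1] for existence and comparison in the Hessian case, and [PV, Theorems 2.1 and 2.2] for the bound.

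**(F3)** ([KM1], [TW2], [TW3].) Let $u_n\ge0$ be $L$-superharmonic in a domain and bounded a.e. by one a.e. finite function. Then a subsequence converges a.e. to an $L$-superharmonic function $u$, and $Lu_n\to Lu$ weakly along it.

**(F4)** Let $t>1$ and $0<D<N$. For every Radon measure $\rho$,
$$[\rho]_t^{\,t-1}\approx\sup_{E}\frac1{\rho(E)}\sum_P\ell(P)^d\Big(\frac{\rho(E\cap P)}{\ell(P)^d}\Big)^t,$$
where $E$ ranges over compact sets with $\rho(E)>0$. Indeed, by [AH, Theorem 7.2.1] the left side is comparable to $\sup_E\|I_{D/t'}*\rho|_E\|_t^t/\rho(E)$. Wolff's inequality ([HW], [AH, §4.5]) converts this norm into the dyadic sum.

The same statement holds for Bessel capacities and every $D>0$, if $\rho$ is concentrated on a fixed dyadic cube $X$ and the sum is over $P\subset X$. The constants then depend on $X$. (For $D>N$, both the norm to the power $t$ and the sum are comparable to $\rho(E)^t$.)

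## 3. Dyadic estimates

In this section $X$ is $\mathbb R^N$ or a dyadic cube, and $\mathcal D$ is the family of dyadic cubes in $X$. A function $\lambda:\mathcal D\to[0,\infty]$ is *superadditive* if $\lambda(Q)$ is at least the sum of its values on the children of $Q$. Then $\sum\lambda(P)\le\lambda(Q)$ for every disjoint family of dyadic cubes $P\subset Q$. Measures are superadditive.

For superadditive $\lambda$ and $x\in X$, define
$$V_i\lambda(x)=\sum_{Q\in\mathcal D}\Big(\frac{\lambda(Q)}{\ell(Q)^{N-\sigma_i}}\Big)^{1/a_i}\chi_{3Q}(x),$$
$$S_i\lambda(Q)=\sum_{P\subset Q}|P|\Big(\frac{\lambda(P)}{\ell(P)^{N-\sigma_{i-1}}}\Big)^{\theta_i},\qquad 
\mathcal E_t\lambda(Q)=\sum_{P\subset Q}\ell(P)^d\Big(\frac{\lambda(P)}{\ell(P)^d}\Big)^t.$$
The last two sums include $P=Q$. Both $S_i\lambda$ and $\mathcal E_t\lambda$ are superadditive.

The dyadic cubes of side $\ell$ with $x\in3Q$ cover $B(x,\ell)$ and lie in $B(x,3\sqrt N\ell)$. Hence
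$$V_i\nu\approx W_i\nu\quad\text{on }X$$
for every measure $\nu$ on $X$. If $X$ is a cube, the scales larger than $\ell(X)$ contribute a geometric series, because $\sigma_i<N$.

The first lemma is Wolff's inequality for superadditive functions, proved by the standard method of principal cubes.

**Lemma 1.** *Let $\lambda$ be superadditive, and put $a=a_{i-1}$, $q=q_i$ and $b_P=\ell(P)^{\sigma_{i-1}-N}\lambda(P)$. Then*
$$\int_{\mathbb R^N}\Big(\sum_{P\subset Q}b_P^{1/a}\chi_{3P}\Big)^qdx\lesssim S_i\lambda(Q)\lesssim\int_Q\Big(\sum_{P\subset Q}b_P^{1/a}\chi_P\Big)^qdx.$$

*Proof.* Write $\sigma=\sigma_{i-1}$ and $\theta=q/a$. We may assume $\lambda(Q)<\infty$. Declare $Q$ principal. Given a principal cube $R$, declare principal the maximal cubes $P\subset R$ with $\lambda(P)/|P|>2\lambda(R)/|R|$. Let $E_R$ be $R$ with these cubes removed. The sets $E_R$ are disjoint, and superadditivity gives $|E_R|\ge|R|/2$.

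If $R$ is the smallest principal cube containing $P$, then $b_P\le2(\ell(P)/\ell(R))^\sigma b_R$. Summing geometric series gives
$$S_i\lambda(Q)\approx\sum_Rb_R^\theta|E_R|,\qquad g:=\sum_{P\subset Q}b_P^{1/a}\chi_{3P}\lesssim\sum_Rb_R^{1/a}\chi_{3R},$$
where $R$ runs over the principal cubes. This proves the second inequality of the lemma, and the first when $q\le1$.

For $q>1$, let $h\ge0$ and let $M$ be the Hardy–Littlewood maximal operator. Then
$$\int gh\lesssim\sum_Rb_R^{1/a}\int_{E_R}Mh\le\Big(\sum_Rb_R^\theta|E_R|\Big)^{1/q}\|Mh\|_{q'}.$$
The maximal theorem and duality finish the proof. ∎

**Lemma 2.** *For superadditive $\lambda$,*
$$W_i\big(\chi_X(V_{i-1}\lambda)^{q_i}\big)\lesssim V_i(S_i\lambda)\quad\text{on }X.$$

*Proof.* Define $V_i^*$ like $V_i$, with $5Q$ in place of $3Q$. The cube $5Q$ lies in the triple of the parent of $Q$, and superadditive functions are monotone. So $V_i^*\Lambda\lesssim V_i\Lambda$ on $X$ for superadditive $\Lambda$. If $X$ is a cube, the term $Q=X$ is the same in both sums.

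Keep the notation of Lemma 1 and fix $x\in X$. Let $h_l$ be the sum of $b_P^{1/a}$ over the at most $5^N$ cubes with $\ell(P)=2^l$ and $x\in5P$.

Suppose $x\in3Q$, $\ell(Q)=2^n$ and $3P\cap Q\neq\emptyset$. If $\ell(P)\le\ell(Q)$, then $P\subset3Q$. Otherwise $x\in5P$. Lemma 1 therefore gives
$$\int_Q(V_{i-1}\lambda)^q\lesssim\sum_{Q'\subset3Q,\ \ell(Q')=\ell(Q)}S_i\lambda(Q')+|Q|\Big(\sum_{l>n}h_l\Big)^q.$$
Insert this in the definition of $V_i$. The first term contributes at most $CV_i^*(S_i\lambda)(x)$.

For the second term, put $\beta=\sigma_i/a_i$ and $r=q/a_i$. We have $(\sum_{l>n}h_l)^r\lesssim\sup_{l>n}2^{(l-n)\beta/2}h_l^r$. So its contribution is at most a constant times
$$\sum_n2^{n\beta}\Big(\sum_{l>n}h_l\Big)^r\lesssim\sum_l2^{l\beta}h_l^r\lesssim\sum_{P:\,x\in5P}\big(\ell(P)^{\sigma_i}b_P^{\theta_i}\big)^{1/a_i}\le V_i^*(S_i\lambda)(x).$$
The last step uses $|P|b_P^{\theta_i}\le S_i\lambda(P)$. ∎

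The next lemma is the main estimate.

**Lemma 3.** *For $j\in J$ and superadditive $\lambda$,*
$$S_jS_{j-1}\cdots S_{j^-+1}\lambda\approx\mathcal E_{t_j}\lambda\quad\text{on }\mathcal D.$$

*Proof.* Relabel so that $j^-=0$ and $j=n$. Thus $D_0=D_n=D$, and $D_i<D$ for $0<i<n$. Put
$$\tau_0=1,\qquad \tau_i=\theta_1\cdots\theta_i,\qquad \lambda_0=\lambda,\qquad\lambda_i=S_i\lambda_{i-1},$$
$$y_i(Q)=\frac{\lambda_i(Q)}{\ell(Q)^{N-D_i}},\qquad H_ez(Q)=\sum_{P\subset Q}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^ez(P).$$
By (4),
$$y_i=H_{N-D_i}(y_{i-1}^{\theta_i}).\tag{7}$$
We must show that $y_n\approx H_d(y_0^{\tau_n})$. Since $y_i\ge y_{i-1}^{\theta_i}$ for every $i$, the lower bound follows from (7) with $i=n$.

For the upper bound, fix $e>d$ such that $e<N-D_i$ for all $0<i<n$. Summing a geometric series over the intermediate cubes gives
$$H_{e'}H_ez\lesssim H_{\min(e,e')}z\qquad(e'\ne e,\ z\ge0).\tag{8}$$

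*Step 1. For $1\le\tau\le\upsilon$,*
$$\big(H_e(y_0^\tau)\big)^{1/\tau}\lesssim\big(H_e(y_0^{\upsilon})\big)^{1/\upsilon}.\tag{9}$$
Let $T$ be the right side at $Q$. We may assume $0<T<\infty$. By superadditivity,
$$H_ey_0(Q)\le\sum_{k\ge0}2^{-k(e-d)}y_0(Q)\lesssim T.$$
Apply $H_e$ to the inequality $y_0^\tau\le T^{\tau-1}y_0+T^{\tau-\upsilon}y_0^{\upsilon}$. This gives $H_e(y_0^\tau)(Q)\lesssim T^\tau$, which is (9).

*Step 2.* Call $r\in\{0,\dots,n\}$ a *record* if $\tau_r>\tau_i$ for all $0\le i<r$. In particular, $0$ is a record. By (4), $D_i/\tau_i$ is strictly decreasing in $i$. Since $D_n\ge D_i>0$, the index $n$ is also a record.

We claim that if $r$ is the last record not exceeding $i$, then
$$y_i\lesssim y_r^{\tau_i/\tau_r}.\tag{10}$$
This is trivial for $i=r$. Let $i>r$, assume (10) for $i-1$, and put $s=\tau_i/\tau_r\le1$. By (7), $y_i\lesssim H_{N-D_i}(y_r^s)$. Hölder's inequality and the superadditivity of $\lambda_r$ give
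$$\sum_{P\subset Q,\ \ell(P)=2^{-k}\ell(Q)}y_r(P)^s\le2^{kN(1-s)}\big(2^{k(N-D_r)}y_r(Q)\big)^s.$$
Hence $y_i(Q)\lesssim y_r(Q)^s\sum_{k\ge0}2^{k(D_i-sD_r)}$. The series converges because $D_i/\tau_i<D_r/\tau_r$. This proves (10).

*Step 3.* We show by induction that $y_r\lesssim H_e(y_0^{\tau_r})$ for every record $r<n$. This is clear for $r=0$. Assume it for $r$, and let $i$ be the next record. By (10) and (9),
$$y_{i-1}^{\theta_i}\lesssim y_r^{\tau_i/\tau_r}\lesssim H_e(y_0^{\tau_i}).$$
So $y_i\lesssim H_{N-D_i}H_e(y_0^{\tau_i})$. If $i<n$, then (8) continues the induction. If $i=n$, then (8) gives $y_n\lesssim H_d(y_0^{\tau_n})$, as required. ∎

The last lemma is a form of the Carleson embedding argument. It holds for any $D>0$ with $d=N-D$. When $X$ is a cube, $[\cdot]_t$ refers to Bessel capacity.

**Lemma 4.** *Let $\rho$ be a measure on $X$ and let $t>1$.*

*(i) If $[\rho]_t<\infty$, then $\mathcal E_t\rho\lesssim[\rho]_t^{t-1}\rho$ on $\mathcal D$.*

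*(ii) If $\lambda$ is finite-valued and superadditive, with $\rho\le\lambda$ and $\mathcal E_t\lambda\le A\lambda$ on $\mathcal D$, then $[\rho]_t^{t-1}\lesssim A$.*

*Proof.* First suppose $X=\mathbb R^N$ and $d\le0$. In (i) we have $\rho=0$. In (ii), the term $P=Q$ gives $\lambda(Q)\le A^{1/(t-1)}$ whenever $\ell(Q)\ge1$. If $Q_n$ is the $n$-th ancestor of such a cube, then $n\lambda(Q)^t\le\mathcal E_t\lambda(Q_n)\le A^{t'}$. So $\lambda=0$.

In all other cases (F4) applies. For (i), let compact sets $E$ increase to $Q$.

For (ii), fix a compact set $E$. For cubes with $\lambda(P)>0$, put
$$c_P=\ell(P)^d\big(\lambda(P)/\ell(P)^d\big)^t,\qquad r_P=\rho(E\cap P)/\lambda(P)\le1.$$
Take any finite family of cubes with $r_P>s$, and let $R$ run over its maximal members. The sum of $c_P$ over the family is at most $A\sum_R\lambda(R)\le A\rho(E)/s$. Therefore
$$\sum_Pc_Pr_P^t=\int_0^1ts^{t-1}\sum_{r_P>s}c_P\,ds\le t'A\rho(E).$$
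Now apply (F4). ∎

## 4. Reduction to a discrete system

In Sections 4–6, $X=\mathbb R^N$.

**Lemma 5.** *There is a structural constant $K$ with the following property. Suppose the measurable functions $U_i\ge0$ are finite a.e. and satisfy*
$$U_i\ge KW_i(U_{i-1}^{q_i}+\mu_i)\quad\text{for all }i.\tag{11}$$
*Then (3) has a solution with $u_i\le U_i$ a.e.*

*Proof.* By (11), $U_{i-1}^{q_i}$ is locally integrable. Let $\mu_i^n$ be a standard mollification of $\mu_i$ at scale $1/n$. Then
$$\mu_i^n(B(x,r))\le\begin{cases}\mu_i(B(x,2r)),&r\ge1/n,\\ C(nr)^N\mu_i(B(x,2/n)),&r<1/n.\end{cases}$$
Hence $W_i\mu_i^n\lesssim W_i\mu_i$ everywhere, uniformly in $n$.

On the ball $B(0,n)$, use (F2) to define
$$u_i^{n,0}=0,\qquad u_i^{n,l+1}=G_i\big(\min\{(u_{i-1}^{n,l})^{q_i},n\}+\mu_i^n\big).$$
These functions increase with $l$. If $K$ is large, induction gives $u_i^{n,l}\le U_i$. Letting $l\to\infty$ and using (F3), we get $L_i$-superharmonic functions $u_i^n\le U_i$ a.e. with
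$$L_iu_i^n=\min\{(u_{i-1}^n)^{q_i},n\}+\mu_i^n\quad\text{in }B(0,n).$$
By (F3) and a diagonal argument, a subsequence converges a.e. in $\mathbb R^N$ to $L_i$-superharmonic functions $u_i$. The nonlinear terms converge in $L^1_{\rm loc}$ by dominated convergence. So $(u_i)$ solves (3). ∎

For $\kappa>0$, consider the problem of finding finite-valued superadditive functions $\lambda_j$, $j\in J$, such that
$$\lambda_j\ge\omega_j+\kappa\,\mathcal E_{t_j}\lambda_{j^-}\quad\text{on }\mathcal D.\tag{$R_\kappa$}$$

**Proposition 6.** *There are structural constants $\kappa_0,\kappa_1>0$ with the following properties.*

*(i) If (3) is solvable, then $(R_{\kappa_0})$ is solvable.*

*(ii) If $(\lambda_j)$ solves $(R_{\kappa_1})$, then (3) has a solution with $u_j\lesssim V_j\lambda_j$ a.e. for $j\in J$.*

*Proof.* (i) Put $\nu_i=L_iu_i$. By (F1), $u_i\gtrsim W_i\nu_i$. Induction along each arc then gives
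$$\nu_i\gtrsim\omega_i.\tag{12}$$
The second inequality of Lemma 1 and (F1) give
$$S_i\nu_{i-1}(Q)\lesssim\int_Q\big(W_{i-1}^{2\sqrt N\ell(Q)}\nu_{i-1}\big)^{q_i}\lesssim\int_Qu_{i-1}^{q_i}\le\nu_i(Q).\tag{13}$$
By Lemma 3, $\nu_j\ge c\,\omega_j+c\,\mathcal E_{t_j}\nu_{j^-}$ for some $c\in(0,1)$. Take $\lambda_j=\nu_j/c$ and $\kappa_0=c^{t_+}$.

(ii) Let $(\lambda_j)$ solve $(R_\kappa)$, and let $\Gamma\ge1$. Both $\Gamma$ and $\kappa$ will be chosen below. Put $U_j=\Gamma V_j\lambda_j$ for $j\in J$. Along the arc of $j$, define successively
$$Y_i=KW_i(U_{i-1}^{q_i}+\mu_i),\qquad U_i=Y_i\ \text{ if }i\ne j,\qquad\Lambda_i=S_i\cdots S_{j^-+1}\lambda_{j^-}.$$
We claim that
$$Y_i\le CW_i\omega_i+C_\Gamma V_i\Lambda_i,\tag{14}$$
where $C$ is independent of $\Gamma$ and $\kappa$, and $C_\Gamma$ is independent of $\kappa$.

For $i=j^-+1$, this follows from Lemma 2 and the inequality $W_i(\nu+\nu')\lesssim W_i\nu+W_i\nu'$. For later indices, (14) at $i-1$ and (5) give
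$$U_{i-1}^{q_i}dx+\mu_i\le C\omega_i+C_\Gamma(V_{i-1}\Lambda_{i-1})^{q_i}dx.$$
Lemma 2 then gives (14) at $i$.

By Lemma 3 and $(R_\kappa)$, we have $\omega_j\le\lambda_j$ and $\Lambda_j\lesssim\lambda_j/\kappa$. Therefore
$$Y_j\le\big(C_0+C_\Gamma\kappa^{-1/a_j}\big)V_j\lambda_j,$$
with a structural constant $C_0\geq1$. Choose $\Gamma=2C_0$. Then choose $\kappa=\kappa_1$ so large that $Y_j\le U_j$ for all $j\in J$. This proves (11).

It remains to check that the $U_i$ are finite a.e. For finite numbers $z_j\ge0$ and $M\geq0$, looking at the largest $z_j$ shows that
$$\kappa z_{j^-}^{t_j}\le z_j+M\ \text{ for all }j\in J\quad\Longrightarrow\quad\max_jz_j\le C(\kappa,M).\tag{15}$$
Keeping only the term $P=Q$ in $(R_\kappa)$, we obtain
$$\lambda_j(Q)\le C(\kappa)\,\ell(Q)^d.\tag{16}$$
Since $D>\sigma_j$, the cubes with $\ell(Q)>1$ contribute a bounded function to $V_j\lambda_j$.

The remaining cubes contribute a function in $L^{a_j}_{\rm loc}$. To see this, use the first inequality of Lemma 1 with $q=a=a_j$; its proof is valid for every $q>0$. The resulting bound is
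$$\sum_{P\subset Q}\ell(P)^{\sigma_j}\lambda_j(P)\lesssim\ell(Q)^{\sigma_j}\lambda_j(Q)<\infty.$$
Thus $U_j<\infty$ a.e. for $j\in J$. By (11), if $U_i$ is finite a.e., then so is $U_{i-1}$. Lemma 5 now applies. ∎

## 5. Proof of Theorem 2(a) and (b)

**Part (a).** Suppose (3) is solvable, and let $(\lambda_j)$ solve $(R_{\kappa_0})$. By (16),
$$\mathcal E_{t_+}\lambda_{j^-}\lesssim\mathcal E_{t_j}\lambda_{j^-}\lesssim\lambda_j.$$
So $\lambda=\sum_j\lambda_j$ satisfies $\omega\le\lambda$ and $\mathcal E_{t_+}\lambda\lesssim\lambda$. Lemma 4(ii) gives $[\omega]_{t_+}\le C$.

Conversely, suppose $[\omega]_{t_-}$ is small. Lemma 4(i) gives $\mathcal E_{t_-}\omega\le\varepsilon\omega$, where $\varepsilon=\min\{1,2^{-t_+}/\kappa_1\}$. In particular $\omega(Q)\le\ell(Q)^d$, so $\mathcal E_{t_j}\omega\le\mathcal E_{t_-}\omega$. Hence $\lambda_j=2\omega$ solves $(R_{\kappa_1})$, and Proposition 6(ii) applies. ∎

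**Part (b).** For $f,g\ge0$, elementary calculus gives
$$\sup_{y\ge0}\big(fy-\kappa gy^{t_j}\big)=A_j(\kappa)\frac{f^{t_j'}}{g^{t_j'-1}},\qquad A_j(\kappa)=\frac{(\kappa t_j)^{1-t_j'}}{t_j'}.\tag{17}$$

Suppose $(\lambda_j)$ solves $(R_{\kappa_0})$, and put $y_j(Q)=\lambda_j(Q)/\ell(Q)^d$. Multiply $(R_{\kappa_0})$ by $f_j(Q)$, sum, and interchange the sums. This gives
$$\sum_{j,Q}f_j(Q)\omega_j(Q)\le\sum_{j,Q}\ell(Q)^d\Big(f_{j^-}(Q)y_{j^-}(Q)-\kappa_0\hat f_j(Q)y_{j^-}(Q)^{t_j}\Big).$$
By (17), condition (6) holds with $A=\max_jA_j(\kappa_0)$.

Conversely, assume (6) with $A=\min_jA_j(\kappa_1)$. Taking every $f_j$ to be the indicator of one cube $Q$ shows that $\omega_j(Q)<\infty$.

Fix a finite family $\mathcal F\subset\mathcal D$. For $z\in[0,\infty)^{J\times\mathcal F}$, define
$$\Phi(z)_j(Q)=z_j(Q)-\kappa_1\sum_{P\in\mathcal F,\ P\subset Q}\ell(P)^d\Big(\frac{z_{j^-}(P)}{\ell(P)^d}\Big)^{t_j},$$
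$$\mathcal C=\{w\in\mathbb R^{J\times\mathcal F}:w\le\Phi(z)\text{ for some }z\ge0\}.$$
The set $\mathcal C$ is convex, because each component of $\Phi$ is concave. It is closed, because by (15) a lower bound on $\Phi(z)$ confines $z$ to a bounded set.

Suppose the vector $(\omega_j(Q))$ is not in $\mathcal C$. Then some $f\in\mathbb R^{J\times\mathcal F}$ strictly separates it from $\mathcal C$. Since $\mathcal C$ is closed under decreasing coordinates, $f\ge0$. Extend $f$ by zero. By (17),
$$\sum_{j,Q}f_j(Q)\omega_j(Q)>\sup_{z\geq0}\langle f,\Phi(z)\rangle=\sum_jA_j(\kappa_1)\sum_Q\ell(Q)^d\frac{f_{j^-}(Q)^{t_j'}}{\hat f_j(Q)^{t_j'-1}}.$$
This contradicts (6).

So there is $z^{\mathcal F}\ge0$ with $\Phi(z^{\mathcal F})_j\ge\omega_j$ on $\mathcal F$. By (15), $z_j^{\mathcal F}(Q)\le C\ell(Q)^d$, uniformly in $\mathcal F$. Let $\mathcal F$ increase to $\mathcal D$. A diagonal subsequence and Fatou's lemma give finite-valued functions $z_j\geq0$ with
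$$z_j\ge\lambda_j:=\omega_j+\kappa_1\mathcal E_{t_j}z_{j^-}\quad\text{on }\mathcal D.$$
The functions $\lambda_j$ are superadditive and solve $(R_{\kappa_1})$. Proposition 6(ii) finishes the proof. ∎

## 6. Proof of Theorem 1 and of Theorem 2(c)

For system (1),
$$D_1=\frac{\sigma q_1(q_2+a)}{q_1q_2-a^2},\qquad D_2=\frac{\sigma q_2(q_1+a)}{q_1q_2-a^2},\qquad\Theta=\frac{q_1q_2}{a^2}.$$
The capacity in (2) is $\operatorname{Cap}_{D_2/\Theta',\Theta'}$.

The Wolff potential of a positive constant is infinite, so (F1) forces $\inf u=\inf v=0$ for every solution. By (F1) again,
$$u\approx W(\mu+v^{q_1}),\qquad v\approx W(\eta+u^{q_2}).\tag{18}$$

**Theorem 1(a).** Here $J=\{2\}$ and $t_2=\Theta$, and (2) says that $[\omega]_\Theta\le A$. Theorem 2(a) gives a solution with $v\lesssim W\omega$. The reverse inequality follows from (12) and (F1). The estimate for $u$ follows from (18). ∎

**Theorem 1(b).** Here $J=\{1,2\}$, $t_1=t_2=q/a$, $D/t_1'=\sigma$ and $\omega=\mu+\eta$. Theorem 2(a) gives the criterion and a solution with $u,v\lesssim W\mu+W\eta$.

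Since $S_i=\mathcal E_{q/a}$, Lemmas 2 and 4(i) give $W((W\mu)^q)\lesssim W\mu$. Now insert $W\eta\lesssim v\lesssim W\mu+W\eta$ in (18) to obtain the estimate for $u$. The estimate for $v$ is symmetric. ∎

**A family of measures.** Fix $0<d<N$ and $b>0$, and put $h_k=2^{kd}(k+1)^b$. Let $n_0=1$. For $k\geq1$, put $n_k=2^Nn_{k-1}$ if $n_{k-1}<h_k$, and $n_k=n_{k-1}$ otherwise. Since $1<h_k/h_{k-1}<2^N$ for large $k$, we have $n_k\approx h_k$.

Let $\rho$ be the law of $\sum_{k:\,n_k>n_{k-1}}2^{-k}\xi_k$, where the $\xi_k$ are independent and uniform on $\{0,1\}^N$. Then $\rho$ gives mass $1/n_k$ to each of $n_k$ dyadic cubes of side $2^{-k}$ in $Q_0=[0,1)^N$.

For $\beta\ge0$, put $\rho_\beta(Q)=(k+1)^{-\beta}\rho(Q)$ if $\ell(Q)=2^{-k}\le1$, and $\rho_\beta(Q)=\rho(Q)$ for larger cubes. This function is superadditive. For $\ell(Q)=2^{-k}\leq1$,
$$\mathcal E_t\rho_\beta(Q)\approx\rho(Q)\sum_{l\ge k}(l+1)^{-\beta t-b(t-1)}.$$
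The ancestors of $Q_0$ add a convergent geometric series. Hence
$$\mathcal E_t\rho_\beta\lesssim\rho_{\beta t+b(t-1)-1}\quad\text{if }\beta t+b(t-1)>1.\tag{19}$$
By Lemma 4, with $D=N-d$,
$$[\rho]_t<\infty\iff b(t-1)>1.\tag{20}$$

**Theorem 1(c).** We have $D_2<N$ and $D_1\ge D_2$. Construct $\rho$ with $N-D_2$ in place of $d$. Take $b=1/(\theta_1-1)$ if $q_1=q_2$, and $b=2/(\Theta-1)$ if $q_1>q_2$. In both cases $b(\Theta-1)>1$. By (20), the data $\mu=0$, $\eta=\varepsilon\rho$ satisfy (2) for small $\varepsilon>0$. However, by (4),
$$S_1\rho(Q_0)\approx\sum_{k\ge0}2^{k(D_1-D_2)}(k+1)^{-b(\theta_1-1)}=\infty.$$
By (13), no solution exists. ∎

**Theorem 2(c).** Assume $t_1>t_2$, and construct $\rho$ with $d=N-D$ and $b=1/(t_2-1)$.

If $t>t_2$, take $(\mu_1,\mu_2)=(\varepsilon\rho,0)$. By (20), $[\omega]_t\to0$ as $\varepsilon\to0$. But $\mathcal E_{t_2}\rho(Q_0)=\infty$, so $(R_{\kappa_0})$ is not solvable, and neither is (3).

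If $t\le t_2$, take $(\mu_1,\mu_2)=(0,\varepsilon\rho)$. Then $[\omega]_t=\infty$. Put $\beta=b(t_1-1)-1>0$. By (19), $\mathcal E_{t_1}\rho\lesssim\rho_\beta$ and $\mathcal E_{t_2}\rho_\beta\lesssim\rho$. So $\lambda_1=\varepsilon\rho_\beta$ and $\lambda_2=2\varepsilon\rho$ solve $(R_{\kappa_1})$ for small $\varepsilon$, and (3) is solvable. ∎

## 7. Proof of Theorem 3

After a translation, $\Omega$ lies in a dyadic cube $X$. We use the stability theorem of [DMOP], also stated in [BNV, §3], in the following form.

**(F5)** Let $\mu=f-\operatorname{div}g+\mu_s$ be a finite measure on $\Omega$, where $f\in L^1$, $g\in L^{p'}$, and $\mu_s\geq0$ is concentrated on a set of zero $p$-capacity. Every finite nonnegative measure has this form. Suppose that

- $f_n\to f$ in $L^1$ and $g_n\to g$ in $L^{p'}$;
- $\operatorname{div}g_n$ is bounded in total variation;
- $\alpha_n,\beta_n$ are finite nonnegative measures with $\alpha_n\to\mu_s$ and $\beta_n\to0$ narrowly.

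Then any sequence of renormalized solutions for $-\Delta_p$ with data $f_n-\operatorname{div}g_n+\alpha_n-\beta_n$ has a subsequence converging a.e. to a renormalized solution with datum $\mu$.

**Sufficiency.** Lemmas 1–4 hold in $X$. As in Section 5, $\lambda_j=2\omega$ solves $(R_{\kappa_1})$ in $X$. Repeat the proof of Proposition 6(ii) with $\chi_\Omega U_{i-1}^{q_i}$ in place of $U_{i-1}^{q_i}$. It gives a.e. finite functions with
$$U_i\ge KW_i(\chi_\Omega U_{i-1}^{q_i}+\mu_i)\quad\text{on }X.$$
In particular, $U_{i-1}^{q_i}\in L^1(\Omega)$.

Suppose first that the data have compact support in $\Omega$. Run the iteration of Lemma 5 in $\Omega$ instead of $B(0,n)$. The solution map is continuous from $L^{p_i'}$ to $W_0^{1,p_i}$, so we obtain weak solutions $u_i^n\in W_0^{1,p_i}(\Omega)$ of the truncated systems, with $u_i^n\le U_i$. By (F3) and dominated convergence, along a subsequence the $u_i^n$ converge a.e. and the nonlinear terms converge in $L^1(\Omega)$.

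After multiplication by a cutoff function, the terms $f,g,\mu_s$ in the decomposition of $\mu_i$ have compact support. Their mollifications satisfy the hypotheses of (F5). So the limit is a renormalized solution, with $u_i\le U_i$.

For general finite data, apply this to $\mu_i|_{E_n}$, where the compact sets $E_n$ increase to $\Omega$, keeping the same majorants $U_i$. Pass to the limit in the same way, using (F5) with $\beta_n=\mu_i|_{\Omega\setminus E_n}$.

**Necessity.** Constants may now depend on $\Omega$ and $Z$. Put $\nu_i=u_{i-1}^{q_i}dx+\mu_i$. The local lower bound in (F1) holds for renormalized solutions [PV, Theorem 2.1].

Choose a dyadic length $h$ with $100m\sqrt Nh<\operatorname{dist}(Z,\partial\Omega)$, and put $Z_l=\{x:\operatorname{dist}(x,Z)\le lh\}$. Let $Q$ be one of the finitely many dyadic cubes of side $h$ that meet $Z_m$. Then (13) holds on all dyadic subcubes of $Q$. By Lemma 3, $\mathcal E_{t_j}\nu_{j^-}\lesssim\nu_j$ on these subcubes.

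By (15), $\nu_j(P)\lesssim\ell(P)^d$ for $P\subset Q$ and $j\in J$. Using (13) backwards along each arc, we get $\nu_i(Q)\le C$ for every $i$.

As in Section 5, the measure $\rho_Q=\sum_{j\in J}\nu_j|_Q$ satisfies $\mathcal E_{t_+}\rho_Q\lesssim\rho_Q$ on the subcubes of $Q$. This extends to all of $\mathcal D$, because $Q$ has finitely many ancestors in $X$ and $\rho_Q(Q)\le C$. Lebesgue measure on $X$ satisfies the same inequality. Lemma 4(ii) now gives
$$\Big[\chi_\Omega dx+\sum_{j\in J}\nu_j|_{Z_m}\Big]_{t_+}\le C.\tag{21}$$

Finally, we claim that along each arc
$$\omega_i\lesssim\nu_i|_{Z_l}+\chi_\Omega dx\qquad(i=j^-+l\le j).$$
For $l=1$ this holds because $\omega_i=\mu_i\le\nu_i|_Z$. Suppose it holds for some $i<j$. Since $\nu_i(Z_m)\le C$, (F1) gives
$$W_i\omega_i\lesssim1+W_i^h(\nu_i|_{Z_l})\lesssim1+u_i\chi_{Z_{l+1}}\quad\text{a.e.}$$
By (5), the claim follows for $i+1$. The claim for $i=j$, together with (21), gives $[\omega]_{t_+}\le C$. ∎
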